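\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}

\title[Non-trivalent graph cocycle and exotic bundles]{Non-trivalent graph cocycle and exotic bundles of complex projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many smooth $\CP$-bundles over $S^2\times S^2\times S^2$ which are isomorphic as topological bundles and pairwise non-isomorphic as smooth bundles.
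They are obtained by rotating Watanabe's loop of diffeomorphisms of the $4$-disk, and are distinguished by the configuration space integral of a non-trivalent graph cocycle.
It follows that $B\Diff(\CP)\to B\Homeo(\CP)$ is not injective on rational homology.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth fiber bundles over the same base form an {\it exotic pair} if they are isomorphic as topological bundles but not as smooth bundles.
Exotic pairs with four-dimensional fibers have received much attention in recent years.
D. Ruberman \cite{Ruberman} found the first ones by gauge theory, and many more are due to D. Baraglia and H. Konno \cite{BK}, D. Auckly and Ruberman \cite{AR}, and Konno and J. Lin \cite{KL}; see the survey \cite{Konno}.
The closed fibers in these examples have indefinite intersection forms.

A second source of examples is given by the characteristic classes which M. Kontsevich \cite{Kontsevich} defined for bundles of homology spheres, using graphs and configuration space integrals.
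T. Watanabe \cite{Wa1, Wa2} proved that the classes of trivalent graph cocycles detect topologically trivial $D^4$-bundles, and hence exotic $S^4$-bundles (for recent work on exotic diffeomorphisms of $S^4$ see \cite{KPT}).
Lin and Y. Xie \cite{LX} deduced that $\Diff(X)\to\Homeo(X)$ is not a weak equivalence for any closed orientable $4$-manifold $X$.
Their argument yields either an exotic pair or a topological bundle with no smoothing with fiber $X$, and does not say which.
They conjectured that Watanabe's bundles stay exotic in every oriented $X$, and pointed out that the closed propagator needed for Kontsevich's integrals does not exist when $X=\CP$.

Thus $\CP$ is covered by neither method.
As far as we know, it has been open whether there is any exotic pair of $\CP$-bundles.
We show that there are infinitely many, over a simply connected base.
Isomorphisms of bundles always cover the identity of the base.

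\begin{thm}[see \S\ref{integral} for the definition of $\zeta$]\label{main}
Let $Z=S^2\times S^2$ and $P=\mathbb{P}(TZ\oplus\C)$.
There are smooth $\CP$-bundles $E_n$ ($n\in\mathbb{Z}$) over $Z\times S^2$, with $E_0=P\times S^2$, which are all isomorphic as topological bundles, and no two of which are isomorphic as smooth bundles.
More precisely, a non-trivalent graph cocycle defines a characteristic number $\zeta$ of smooth $\CP$-bundles over closed oriented $6$-manifolds, with $\zeta(E_n)=n\zeta(E_1)$ and $\zeta(E_1)\ne0$.
\end{thm}

\begin{cor}\label{homology}
The map $H_6(B\Diff(\CP);\Q)\to H_6(B\Homeo(\CP);\Q)$ is not injective.
\end{cor}

The idea of the proof comes from K. Sakai's work on the space of long knots \cite{Sakai}.
He starts from a cycle detected by a trivalent cocycle and rotates it by the clutching map of the tangent bundle of a sphere.
The new cycle is detected by a non-trivalent cocycle, and after the forms are localized only one graph contributes.
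We apply the same rotation to Watanabe's loop.
Here the rotated family turns out to be homotopic to a constant one, and it is this homotopy that we insert into $P$.
The integral of our cocycle then localizes to a single decorated tetrahedron.

Several other ingredients have precedents.
Graphs decorated by the cohomology of a closed manifold, together with a propagator whose differential represents the diagonal, appear in work of A. Cattaneo and P. Mn\"ev \cite{CM} and of R. Campos and T. Willwacher \cite{CW}.
We take from them the device which removes univalent vertices.
The closest construction of characteristic classes is that of N. Prigge \cite{Prigge}, for framed bundles with closed fibers.
Since $\CP$ has no framing we use connections instead, as R. Bott and Cattaneo \cite{BC} did in dimension three.
The passage from the tetrahedron to the pentagon in \S\ref{non_trivalent} occurs, without decorations, in \cite{KWZ}.
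For disks of large dimension, cycles attached to non-trivalent graphs were constructed in \cite{BW}.

Our bundles are not topologically trivial.
We do not prove the conjecture of \cite{LX}, and we do not decide whether $\Diff(\CP)\to\Homeo(\CP)$ is injective on homotopy groups; see Remark \ref{last}.

The bundles $E_n$ are built in the second section.
In the third we set up the graph complex and the integrals, and construct the cocycle.
The fourth section evaluates it and proves Theorem \ref{main}.

\section{Projective bundles and rotation of disks}

\subsection{Disk loops}

Let $\D$ be the group of diffeomorphisms of $\R^4$ with compact support in the open unit ball.
Let $Z$ be a closed connected oriented $4$-manifold, and $V\to Z$ an oriented Euclidean vector bundle of rank four.

\begin{definition}
A {\it disk loop} on $V$ is a smooth family $G=(G_\theta)_{\theta\in S^1}$ of diffeomorphisms of $V$ which preserve each fiber, are supported in the open unit disk bundle, and equal the identity for $\theta$ near the base point.
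The restriction of $G$ to a fiber defines an element of $\pi_1\D$, called the {\it type} of $G$.\qed
\end{definition}

The type depends neither on the fiber nor on its oriented orthonormal frame, since $Z$ and $SO(4)$ are connected.

\subsection{Rotation by the tangent bundle of the sphere}

\begin{lem}\label{rotation}
If $V\oplus\R$ is trivial, then every $g\in\pi_1\D$ is the type of a disk loop on $V$.
\end{lem}

\begin{proof}
An isometric trivialization identifies the unit sphere bundle of $V\oplus\R$ with $Z\times S^4$.
Stereographic projection then identifies $V_z$ with the complement of a point $\sigma(z)\in S^4$, and its open unit disk with the open hemisphere opposite to $\sigma(z)$.
Let $\D_z$ be the group of diffeomorphisms of $S^4$ supported in this hemisphere.

The multiplication $SO(5)\times\D_z\to\Diff^+(S^4)$ is a weak equivalence (see \cite{ABK}).
Hence so is the pointed map $\D_z\to Q:=SO(5)\backslash\Diff^+(S^4)$.
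The loop spaces $\Omega\D_z$ form a fiber bundle over $Z$, and we have obtained a fiberwise weak equivalence from it to $Z\times\Omega Q$.
The constant section of the latter given by $g\in\pi_1\D_{z_0}$ therefore lifts up to homotopy.
A smooth approximation of the lift is the required disk loop.
\end{proof}

\begin{rem}
Let $e:S^3\to SO(4)$ be the clutching map of $TS^4$.
Conjugation of a loop $g$ by $e$ gives a map $S^3\to\Omega\D$, which is the analogue of the rotated cycle of \cite{Sakai}.
For $V=TS^4$, Lemma \ref{rotation} says that this map is homotopic to a constant.\qed
\end{rem}

\subsection{The bundles}\label{bundles}

From now on $V$ is a Hermitian vector bundle of complex rank two, and $P=\mathbb{P}(V\oplus\C)$ is the bundle of lines in $V\oplus\C$.
We regard $V$ as an open subset of $P$ and denote its zero section by $s$.
We put $\abs{y}=\infty$ for $y\in P\setminus V$, and $D_r=\{\abs{y}\le r\}$.

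A disk loop $G$ extends by the identity to $P$.
Gluing two copies of $P\times D^2$ by $G$ gives a smooth $\CP$-bundle
\[
 E(G)\longrightarrow Z\times S^2 .
\]
Outside the unit disk bundle it is equal to $P\times S^2$.
Thus for $r\ge1$ it contains a disk bundle of radius $r$, which we again call $D_r$.

\begin{lem}\label{top}
The bundle $E(G)$ is topologically isomorphic to $P\times S^2$.
\end{lem}

\begin{proof}
The Alexander trick $y\mapsto t\,G_\theta(y/t)$, $0<t\le1$, extended by the identity at $t=0$, contracts $G$ through loops of fiber preserving homeomorphisms of $P$.
\end{proof}

\section{Configuration space integral}\label{integral}

\subsection{Graph complex}

Let $R=\R[c,c']/(c,c')^2$, where $\deg c=4$ and $\deg c'=6$.
For a variable $x$ of degree two put
\[
 q(x)=x^3+cx+c',\qquad \Delta(x_1,x_2)=x_1^2+x_1x_2+x_2^2+c .
\]
We abbreviate $\Delta(x_i,x_j)$ to $\Delta_{ij}$.
We use the algebra $A=R[x]/(q)$ and its resolution
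\[
 \widetilde{A}=R[x]\otimes\Lambda[\xi],\qquad \deg\xi=5,\quad d\xi=q(x).
\]
Let $\epsilon:A\to R$ be the coefficient of $x^2$ with respect to the basis $1,x,x^2$.
A check on this basis gives
\begin{equation}\label{reproduce}
 (\mathrm{id}\otimes\epsilon)\bigl(\Delta_{12}\,\phi(x_2)\bigr)=\phi(x_1),\qquad \phi\in A .
\end{equation}

\begin{definition}
A {\it graph} with vertices $1,\dots,m$ is a monomial in the free graded commutative $R$-algebra on $x_i$, $\xi_i$ and elements $\omega_{ij}=\omega_{ji}$ ($i\ne j$) of degree three.
The factors $\omega_{ij}$ are its {\it edges}, and the factors $x_i$, $\xi_i$ form the {\it decoration} of the vertex $i$.
Graphs may be disconnected, and vertices may have any valence.
There are no multiple edges, since $\omega_{ij}^2=0$.

The {\it degree} of a graph is the degree of the monomial minus $4m$.
Its {\it loop order} is its first Betti number.
Its {\it weight} is obtained by giving $x,\xi,c,c'$ the weights $1,3,2,3$, each edge the weight $2$, and each vertex the weight $-2$.

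Let $\G$ be the $R$-module spanned by all graphs, modulo relabeling of vertices and the following rule: an isolated vertex decorated by $1$, $x$ or $x^2$ may be replaced by the scalar $0$, $0$ or $1$ respectively.\qed
\end{definition}

Extend $d$ as a derivation with $d\omega_{ij}=\Delta_{ij}$.
Let $\delta$ be the sum over $i<j$ of the operations which apply the left derivative $\partial/\partial\omega_{ij}$ and then identify the vertices $i$ and $j$.
Both operators square to zero.
They anticommute, because $d$ anticommutes with $\partial/\partial\omega_{ij}$ and commutes with the identification.
So
\[
 D=d-\delta
\]
is a differential on $\G$.
It preserves the weight and does not increase the loop order.

Let $\G_A$ be the quotient complex in which the decorations are taken in $A$.
There an isolated vertex decorated by $\phi$ equals the scalar $\epsilon(\phi)$.
By (\ref{reproduce}) we have the following.
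\begin{itemize}
\item[$(*)$] In $\G_A$, the terms of $d$ and of $\delta$ coming from an edge with a univalent endpoint are equal, and so cancel in $D$.
\end{itemize}
Hence the graphs with a univalent vertex span a subcomplex of $\G_A$.
We denote the quotient by $\overline{\G}$.

\begin{ex}
The {\it diamond} and the {\it tetrahedron} are the graphs
\[
 \Diamond=\omega_{12}(\omega_{13}\omega_{32})(\omega_{14}\omega_{42}),\qquad T=\omega_{34}\,\Diamond .
\]
The monomial $T$ is invariant under all permutations of the vertices, and $\Diamond$ is invariant under $(12)$ and $(34)$.
Contracting an edge of a triangle creates a double edge.
Therefore $\delta(FT)=0$ for every decoration $F$.\qed
\end{ex}

The next lemma allows us to compute in the small complex $\overline{\G}$.

\begin{lem}\label{lift}
Let $F\in R[x_1,\dots,x_4]$ have degree at most two in each variable.
Suppose that $\overline{\G}$ contains a cocycle, homogeneous in degree and weight, of the form
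\[
 FT+(\text{graphs of loop order at most two}).
\]
Then $\G$ contains a cocycle of the same form, degree and weight.
\end{lem}

\begin{proof}
We first pass to $\G_A$.
Define $S:\G_A\to\G_A$ by replacing every edge $\omega_{ij}$ with
\[
 \omega_{ij}-\Delta_{ik}\omega_{kj}-\omega_{ik}\Delta_{kj}+\Delta_{ik}\omega_{kl}\Delta_{lj},
\]
where $k,l$ denote new vertices, chosen separately for each edge and each term.
By $(*)$ the new edges contribute nothing to $D$.
If a contraction makes two original edges parallel, then the product of their replacements is the square of an odd element, and vanishes.
Thus $DS=SD$.
If $i$ is univalent in the original graph, it is isolated in the second and fourth terms.
By (\ref{reproduce}) the first two terms then cancel, and so do the last two.
So $S$ induces a chain map $\overline{\G}\to\G_A$.
It does not increase the loop order, and $S(FT)-FT$ has loop order at most two.
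This gives a cocycle of the required form in $\G_A$.

As a complex of $R$-modules, $\widetilde{A}$ is the direct sum of the span of $1,x,x^2$ and the contractible ideal $K=(q,\xi)$.
Filter $\G$ and $\G_A$ by the number of edges.
The associated graded complexes split according to the underlying graph with its isolated vertices removed.
If this graph has $m$ vertices, then the quotient map on its summand is obtained from
\[
 \widetilde{A}^{\otimes m}\otimes\mathrm{Sym}(K)\longrightarrow A^{\otimes m}
\]
by shifting degrees and taking coinvariants of a finite group.
So it is a quasi-isomorphism.
Consequently the part of $\ker(\G\to\G_A)$ of loop order at most two is acyclic.

Lift our cocycle to $\Gamma'\in\G$, using the basis $1,x,x^2$ at each vertex.
Since $\delta(FT)=0$, the element $D\Gamma'$ lies in this acyclic complex.
Subtracting a homogeneous primitive of it from $\Gamma'$ finishes the proof.
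\end{proof}

\subsection{Configuration space integrals}

Let $E\to N$ be a smooth $\CP$-bundle over a compact manifold of dimension at most seven.
Suppose that a generator of $H^2(\CP;\mathbb{Z})$ is chosen continuously on the fibers.
Let $C_m(E)\to N$ be the bundle of compactified configuration spaces of $m$ points in the fibers \cite{AS}.
We write $\int$ for integration along the fiber, with the fiber directions placed first.
For even dimensional fibers Stokes' formula reads $d\int\alpha=\int d\alpha-\int_\partial\alpha$.
A form is {\it basic} if it is pulled back from $N$.

The fiberwise boundary $\partial C_2(E)$ is the sphere bundle of the vertical tangent bundle.
A metric connection $\nabla$ on the latter determines an angular form $\psi_\nabla$ on $\partial C_2(E)$.
This is the Chern--Weil image of a fixed $SO(4)$-equivariant $3$-form on $S^3$ (see \cite{MQ}), and is therefore invariant under the antipodal map.
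We choose its sign so that $d\psi_\nabla$ is the Euler form $e(\nabla)$.
Its integral over each sphere, with the boundary orientation from $C_2(E)$, is then one.

Choose a closed $2$-form $x$ on $E$ which represents the generator on each fiber and satisfies $\int x^3=0$.
Put $c=-\int x^4$ and $c'=-\int x^5$.
Products of two of these forms vanish because $\dim N\le7$, and $\int x^j=\epsilon(x^j)$ for $j\le5$.
For forms on $E$ and on $C_2(E)$ respectively, define
\[
 (\Pi\alpha)_1=\int_2\Delta_{12}\,\alpha_2,\qquad
 (\Pi_2\alpha)_{12}=\int_{3,4}\Delta_{13}\Delta_{24}\,\alpha_{34},
\]
where the subscripts name the points.
By (\ref{reproduce}) these are projections onto the polynomials with basic coefficients which have degree at most two in each $x_i$.
Also $\Pi q(x)=0$.

\begin{definition}\label{system}
A {\it system of forms} on $E$ consists of $x$ and $\nabla$ as above, together with
\begin{enumerate}
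\item a $5$-form $\xi$ on $E$ with $d\xi=q(x)$ and $\Pi\xi=0$;
\item a $3$-form $\omega$ on $C_2(E)$, invariant under the exchange of the two points, with $d\omega=\Delta_{12}$ and $\Pi_2\omega=0$, whose restriction to $\partial C_2(E)$ is $\psi_\nabla+\eta$ for some $3$-form $\eta$ on $E$.\qed
\end{enumerate}
\end{definition}

\begin{lem}\label{exist}
Systems of forms exist, and any system over $\partial N$ extends over $N$.
\end{lem}

\begin{proof}
In the real Serre spectral sequence the generator $u$ of the fiber satisfies $0=d_3(u^3)=3u^2d_3u$, so it extends to $E$.
By the Leray--Hirsch theorem there is exactly one extension whose cube has zero fiber integral.
Choose a representative $x$ which extends the given one, and subtract $\frac13\int x^3$.
Connections can always be extended.

By the Leray--Hirsch theorem the kernel of the chain map $\Pi$ is acyclic.
So $\xi$ exists.
Over $\partial N$ it differs from a given choice by $d\nu$ with $\nu\in\ker\Pi$, and we correct it by extending $\nu$ within $\ker\Pi$.

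Cut off $\psi_\nabla$ in a symmetric collar of $\partial C_2(E)$.
The resulting form $\omega_0$ has a Thom form of the diagonal of $E\times_NE$ as its differential.
By (\ref{reproduce}), $\Delta_{12}$ represents the same class.
So $d(\omega_0+\beta)=\Delta_{12}$ for some symmetric form $\beta$ on $E\times_NE$.
Stokes' formula gives
\[
 d\,\Pi_2(\omega_0+\beta)=\Pi_2\Delta_{12}-\int_3\Delta_{13}\Delta_{23}=0 ,
\]
and thus $\omega=(1-\Pi_2)(\omega_0+\beta)$ is as required.

Let $\Omega'$ be the complex of forms on $C_2(E)$ whose restriction to $\partial C_2(E)$ is pulled back from $E$.
The inclusion $\Omega^*(E\times_NE)\subset\Omega'$ is a quasi-isomorphism, by excision and the five lemma.
The projection $\Pi_2$ is a chain map on $\Omega'$, so its kernel there is acyclic.
Two choices of $\omega$ for the same $x$ and $\nabla$ differ by a closed element of this kernel.
The extension of $\omega$ now follows as for $\xi$.
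\end{proof}

Given a system, regard a graph $\Gamma$ with $m$ vertices as a form on $C_m(E)$, and put
\[
 I(\Gamma)=\int_{C_m(E)/N}\Gamma\ \in\ \Omega^*(N).
\]
Since the fiber has even dimension and $\int1=\int x=0$, $\int x^2=1$, this is a well defined map on $\G$.
It preserves degrees.

\begin{prop}\label{stokes}
If $\Gamma$ has loop order at most two, or is a decorated tetrahedron, then $dI(\Gamma)=I(D\Gamma)$.
\end{prop}

\begin{proof}
We follow the vanishing arguments of \cite{Kontsevich}.
The codimension one faces of the fiber correspond to the collisions of the subsets $J$ of vertices with $\abs{J}\ge2$.
On such a face we integrate first over the configurations of $J$ in a tangent space, modulo translations and scaling.
Only the edges with both endpoints in $J$ depend on this configuration.
If $\abs{J}=2$, the integral is one when $J$ is an edge and zero otherwise.
These faces give $I(\delta\Gamma)$.
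It remains to see that a face with $\abs{J}\ge3$ contributes nothing.

Suppose that the subgraph on $J$ has a vertex $i$ of valence at most two.
If the valence is zero or one, the integrand is pulled back from a bundle with smaller fibers, obtained by forgetting $y_i$ or its distance from its neighbor.
If $i$ has two neighbors $j,k$, consider the involution $y_i\mapsto y_j+y_k-y_i$, which is defined almost everywhere.
It preserves the orientation and exchanges the odd forms $\omega_{ij}$ and $\omega_{ik}$.
In all these cases the integral is zero.

A graph without multiple edges whose valences are all at least three has loop order at least three.
So the only remaining face is the total collapse of a tetrahedron.
Expand $\prod(\psi_{ij}+\eta)$ on it.
A term containing $\eta$ lacks an edge, and vanishes by the previous paragraph.
The integral of $\prod\psi_{ij}$ over the $11$-dimensional space of infinitesimal configurations is an invariant polynomial in the curvature of $\nabla$.
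It has degree $18-11=7$, which is odd, so it is zero.
\end{proof}

\subsection{Trivalent graph cocycle}\label{trivalent}

We recall the invariant which detects Watanabe's loop.
An element $g\in\pi_1\D$ defines an $\R^4$-bundle $F\to S^2$, trivial outside the unit ball.
Here $C_m(F)$ denotes the compactification which also has faces where points go to infinity (see \cite{Wa2}).
Let $\gamma$ be the Gauss map of two points in a Euclidean space, and $\psi_0$ the angular form of the trivial connection.

A {\it propagator} on $F$ is a closed symmetric $3$-form $\omega$ on $C_2(F)$ which equals $\gamma^*\psi_0$ on the faces at infinity and $\psi_\nabla+\eta$ on the diagonal face.
Here $\nabla$ is trivial and $\eta$ is zero outside a compact set.
Put
\[
 k(g)=\int_{C_4(F)}T\ \in\ \R .
\]

\begin{lem}\label{independent}
The number $k(g)$ does not depend on the propagator.
\end{lem}

\begin{proof}
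Join two connections over $S^2\times[0,1]$.
The obstructions to extending $\eta$, subject to $d\eta=-e(\nabla)$, and then $\omega$, lie in $H^4_c$ of bundles over $S^2\times(0,1)$.
The fibers are $\R^4$ and the open configuration space of two points in $\R^4$.
Their compactly supported cohomology lies in degree $4$, respectively in degrees $5$ and $8$.
So both obstructions vanish.

Now apply Stokes' formula.
The collision faces contribute nothing, by the proof of Proposition \ref{stokes} and $\delta T=0$.
If $j$ points go to infinity, the edges meeting them give a form of degree at least $9j/2$, pulled back from a manifold of dimension $4j-1$.
This form is zero.
\end{proof}

When $F$ has a vertical framing, standard outside a compact set, we may take its flat connection and $\eta=0$.
Then $k(g)$ is Kontsevich's characteristic number for the cocycle $T$.
The following is the case $d=4$, $k=2$ of \cite[Theorem 1.1]{Wa2}.

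\begin{thm}[\cite{Wa1, Wa2}]\label{watanabe}
There exists $g\in\pi_1\D$ with $k(g)\ne0$.\qed
\end{thm}

\subsection{Non-trivalent graph cocycle}\label{non_trivalent}

In $\G$ the tetrahedron is no longer closed, since $DT=6\Delta_{34}\Diamond$.
We will decorate it with the polynomial
\[
 f(x)=3x^2+4c .
\]
If each factor $x$ is drawn as a hair, the term $x^2$ makes a vertex five-valent.

\begin{prop}\label{cocycle}
There is a cocycle $\Gamma\in\G$ of degree six and weight six of the form
\[
 \Gamma=\bigl(f(x_1)+f(x_2)+f(x_3)+f(x_4)\bigr)T+(\text{graphs of loop order at most two}).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lift} we may work in $\overline{\G}$.
Call the displayed leading term $\Gamma_3$.
By symmetry
\[
 D\Gamma_3=6\,\Delta_{34}\bigl(f(x_1)+f(x_2)+f(x_3)+f(x_4)\bigr)\Diamond .
\]

{\it Step 1: graphs with two loops.}
For a polynomial $H$ in $x_1,x_2$ put $[H]=Hx_3x_4\Diamond$.
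Let $F$ be any polynomial in $x_1,x_2,x_3$.
From the definition of $\delta$,
\begin{gather}
 \delta\bigl(Fx_4^ax_5^b\,\omega_{12}\omega_{13}\omega_{32}\omega_{14}\omega_{45}\omega_{52}\bigr)
  =F\,(x_4^{a+b}-x_1^ax_4^b-x_4^ax_2^b)\,\Diamond , \label{house}\\
 \delta\Bigl((x_1-x_2)\prod_{i=3}^5x_i\,\omega_{1i}\omega_{i2}\Bigr)=3\,[(x_1-x_2)^2]. \label{bipartite}
\end{gather}
Write $\equiv$ for equality modulo the $R$-span of these elements.
Let $h_j=\sum_{a+b=j}x_1^ax_2^b$ and $h_{-1}=0$.
Relation (\ref{house}) with $a=b=0$, and then with $a=1$ and induction on $b$, gives $Fx_4^j\Diamond\equiv Fh_{j-1}x_4\Diamond$ for all $j\ge0$.
The same holds with the vertices $3$ and $4$ exchanged.
Hence
\[
 Hx_3^ix_4^j\,\Diamond\equiv[Hh_{i-1}h_{j-1}] .
\]
Applied to $x_3q(x_4)\Diamond=0$, this gives $[\Delta_{12}]\equiv0$.
It also gives
\[
 H\Delta_{34}\Diamond\equiv[H],\qquad
 x_3^2\Delta_{34}\Diamond\equiv x_4^2\Delta_{34}\Diamond\equiv[h_2+h_1^2].
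\]
Therefore
\begin{align*}
 \tfrac16D\Gamma_3&\equiv[\,3x_1^2+3x_2^2+16c+6h_2+6h_1^2\,]\\
 &=[\,15x_1^2+18x_1x_2+15x_2^2+16c\,]=16[\Delta_{12}]-[(x_1-x_2)^2]\equiv0 .
\end{align*}
So $D\Gamma_3=\delta\Gamma_2$, where $\Gamma_2$ is a combination of weight six of the five-vertex graphs in (\ref{house}) and (\ref{bipartite}).

{\it Step 2: graphs with one loop.}
Removing an edge at a bivalent vertex gives zero in $\overline{\G}$.
The only other edge occurring in $\Gamma_2$ is the edge $\omega_{12}$ in (\ref{house}).
Thus $D(\Gamma_3+\Gamma_2)$ is a combination of decorated pentagons.
For the same reason $D=-\delta$ on polygons, so this combination is $\delta$-closed.

Send $\phi_1\otimes\dots\otimes\phi_m\in A^{\otimes m}$ to the polygon $\prod_i\phi_i(x_i)\cdot\omega_{12}\omega_{23}\cdots\omega_{m1}$.
A rotation acts with the sign $(-1)^{m-1}$, and $\delta$ corresponds to the Hochschild boundary.
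So the complex of hexagons, pentagons and squares is a part of Connes' cyclic complex of $A$ over $R$, modulo the reflection.
Its homology at the pentagons is a direct summand of $HC_4(A/R)$.

We claim that $HC_4(A/R)$ vanishes in weight six.
Filtering by the ideal $(c,c')$, it suffices to see that $HC_4(A_0)$ vanishes in weights $6$, $4$ and $3$, where $A_0=\R[x]/(x^3)$.
In positive weights $HC_4(A_0)$ is a quotient of the Hochschild homology $HH_4(A_0)$ \cite[Theorem 4.1.13]{Loday}.
The latter is computed by the periodic complex
\[
 A_0\xleftarrow{\ 0\ }A_0\xleftarrow{3x^2}A_0\xleftarrow{\ 0\ }A_0\xleftarrow{3x^2}A_0\xleftarrow{\ 0\ }\cdots,
\]
whose terms are generated in weights $0,1,3,4,6,\dots$.
Hence $HH_4(A_0)$ lies in weights $7$ and $8$, and the claim follows.

So $D(\Gamma_3+\Gamma_2)=\delta\Gamma_1$ for a combination $\Gamma_1$ of hexagons, and $\Gamma_3+\Gamma_2+\Gamma_1$ is a cocycle in $\overline{\G}$.
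\end{proof}

Fix such a cocycle $\Gamma$.
If $N$ is a closed oriented $6$-manifold, define
\[
 \zeta(E)=\int_NI(\Gamma).
\]

\begin{prop}\label{invariant}
The number $\zeta(E)$ depends only on the isomorphism class of the smooth bundle $E$.
It is obtained by applying a homomorphism $H_6(B\Diff(\CP);\Q)\to\R$ to the class of the classifying map.
\end{prop}

\begin{proof}
The form $I(\Gamma)$ is closed by Proposition \ref{stokes}.
Lemma \ref{exist} and Stokes' theorem show that $\zeta$ is independent of the system, and is a bordism invariant of bundles with a chosen generator.
Replacing $(x,\xi)$ by $(-x,-\xi)$ gives a system for the other generator.
This multiplies the integral of a graph of weight $w$ by $(-1)^w$, so it does not change $I(\Gamma)$.

For an arbitrary bundle, take half the value on the double cover of $N$ which parametrizes the generators.
We obtain a homomorphism on the oriented bordism group $\Omega_6(B\Diff(\CP))\otimes\Q$.
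This group maps onto $H_6(B\Diff(\CP);\Q)$.
The kernel is spanned by bundles over $\CP\times\Sigma$ pulled back from closed surfaces $\Sigma$, and for these a pulled back system gives $I(\Gamma)=0$.
\end{proof}

\section{Evaluation}

Let $V\to Z$ be as in \S\ref{bundles}, with Chern classes $c_1(V)$ and $c_2(V)$.
Our main results follow from a single formula.

\begin{thm}\label{formula}
If $G$ is a disk loop of type $g$ on $V$, then
\[
 \zeta(E(G))=4\,k(g)\,\bigl\langle 4c_2(V)-c_1(V)^2,\,[Z]\bigr\rangle .
\]
\end{thm}

\begin{proof}
We use the system of forms constructed in Lemmas \ref{1} and \ref{2} below.
By Lemma \ref{3}, $I(\Gamma)$ is the sum of $4\,s^*f(x)\wedge\tau$, for a certain $2$-form $\tau$, and a $6$-form pulled back from $Z$.
The latter is zero because $\dim Z=4$.
The $4$-form $s^*f(x)$ comes from $Z$, so only the integrals of $\tau$ over the spheres $\{z\}\times S^2$ matter.
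They are all equal to $k(g)$ by Lemma \ref{4}.
The integral of $s^*f(x)$ is given by Lemma \ref{5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{homology}]
Let $Z=S^2\times S^2$ with its product complex structure, and $V=TZ$.
Then $V\oplus\R$ is trivial, since $Z$ embeds in $\R^5$.
Take $g$ as in Theorem \ref{watanabe} and a disk loop $G$ of type $g$ as in Lemma \ref{rotation}.
Let $E_n$ be the pull-back of $E(G)$ by a map of degree $n$ on the last factor $S^2$.
By Lemma \ref{top} every $E_n$ is topologically isomorphic to $E_0$.
The Chern numbers of $Z$ are $c_2=4$ and $c_1^2=8$, so
\[
 \zeta(E_n)=32\,n\,k(g).
\]
By Proposition \ref{invariant} the $E_n$ are pairwise non-isomorphic as smooth bundles.
The difference of the homology classes of $E_1$ and $E_0$ is a non-zero element of the kernel in Corollary \ref{homology}.
\end{proof}

We turn to the lemmas.
Let $m$ be the largest number of vertices of a graph occurring in $\Gamma$, and put $\rho=2^{m+2}$.
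Choose a smooth function $\chi:P\times_ZP\to[0,1]$ of $\abs{y_1}$ and $\abs{y_2}$, independent of $y_2$ when $\abs{y_2}$ is large, such that
\begin{itemize}
\item $\chi=0$ near the set where $\abs{y_1}\le\rho$ and $\abs{y_2}\ge\max(2\abs{y_1},4)$;
\item $\chi=1$ near the set where $\abs{y_1}\ge2\rho$ or $\abs{y_2}\le\abs{y_1}$.
\end{itemize}
Define a map $\Phi$ of $C_2(P)$ to itself by
\[
 \Phi(y_1,y_2)=\bigl(\chi(y_1,y_2)\,y_1,\ \chi(y_2,y_1)\,y_2\bigr).
\]
It moves only the point which is closer to the zero section, so the two points stay distinct.
It commutes with the exchange of the points, and is the identity near $\partial C_2(P)$.
Fix a metric connection on $V$, and let $\psi_V$ be its angular form.

\begin{lem}\label{1}
The bundle $P\to Z$ has a system of forms with the following properties.
\begin{enumerate}
\item[(a)] On $D_{3\rho}$ the forms $x$ and $\xi$ are basic, and $\nabla$ is induced from $V$.
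\item[(b)] Let $2\le r\le\rho$. Near the set where $\abs{y_1}\le r$ and $\abs{y_2}\ge2r$, the form $\omega$ is pulled back by the projection to $y_2$.
\item[(c)] On $C_2(D_\rho)$ the form $\omega-\Phi^*\gamma^*\psi_V$ is basic.
\end{enumerate}
\end{lem}

\begin{proof}
Pull back any $x$ and $\xi$ by a fiber preserving map of $P$ which is homotopic to the identity and collapses $D_{3\rho}$ to the zero section.
This map has degree one on the fibers, so it does not change fiber integrals.
Choose $\nabla$ as in (a), and any $\omega$ for these data.

On $C_2(D_{3\rho})$ the form $\omega-\gamma^*\psi_V$ has basic differential.
It belongs to the complex $\Omega'$ of the proof of Lemma \ref{exist}, formed for $D_{3\rho}$.
The basic forms include quasi-isomorphically into this complex.
Hence $\omega-\gamma^*\psi_V$ is the sum of a basic form and $d\nu$, with $\nu\in\Omega'$ symmetric.
Cut off $\nu$ and subtract its differential from $\omega$, so that $\omega-\gamma^*\psi_V$ becomes basic on $C_2(D_{2\rho})$.

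Now replace $\omega$ by $\Phi^*\omega$.
This keeps the boundary values, and $\Phi^*\Delta_{12}=\Delta_{12}$ by (a).
Properties (b) and (c) now hold.
Finally subtract $\Pi_2\omega$, which is closed as in Lemma \ref{exist}.
It is a polynomial in $x_1,x_2$ with basic coefficients, so by (a) this preserves (b) and (c).
\end{proof}

\begin{lem}\label{2}
The bundle $E(G)$ carries $x,\xi,\nabla,\omega$ which satisfy the conditions of Definition \ref{system}, except possibly $\Pi_2\omega=0$, and have the following properties.
The forms $x,\xi$ are basic on $D_{3\rho}$.
Outside $D_2$ the data $x,\xi,\nabla$ are those of Lemma \ref{1}.
So is $\omega$, on the pairs which are not contained in the interior of $D_4$.
\end{lem}

The last condition makes sense even if one of the points lies in the unit disk bundle, by (b) with $r=2$.

\begin{proof}
The forms $x$ and $\xi$ extend over the unit disk bundle as basic forms, and their fiber integrals do not change.
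Extend $\nabla$ and $\eta$ arbitrarily over $D_2$.
Then $\Delta(x,x)-e(\nabla)-d\eta$ is a closed $4$-form supported in the interior of $D_2$.
Its integral over a fiber is three minus the Euler characteristic of $\CP$, that is, zero.
By the Thom isomorphism we can correct $\eta$ inside $D_2$ so that this form vanishes.

The form $\omega$ is now prescribed on the whole fiberwise boundary of $C_2(D_4)$, compatibly with $d\omega=\Delta_{12}$.
The obstruction to extending it lies in $H^4_c$ of the interior.
This group is zero, because the compactly supported cohomology of the fiber lies in degrees $5$ and $8$.
We symmetrize an extension.
\end{proof}

\begin{lem}\label{3}
Let $\Lambda$ be a graph with at most $m$ vertices, and form $I(\Lambda)$ with the data of Lemma \ref{2}.
\begin{enumerate}
\item If $\Lambda$ has loop order at most two, then $I(\Lambda)$ is the pull-back of the corresponding form for $P\to Z$.
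\item There is a $2$-form $\tau$ on $Z\times S^2$ such that, for every polynomial $F$, the form $I(FT)-F(s^*x,\dots,s^*x)\wedge\tau$ is pulled back from $Z$.
\end{enumerate}
In particular $\Pi_2\omega=0$, so that the data form a system.
\end{lem}

\begin{proof}
Put $r_j=2^{j+2}$ and consider the shells $\{r_j<\abs{y}\le r_{j+1}\}$ for $0\le j\le m$.
A configuration of at most $m$ points leaves one of them empty.
Let $j$ be the index of the first empty shell, and $J$ the set of vertices whose points lie in $D_{r_j}$.
We divide the domain of integration according to $(j,J)$.

Each piece is the fiber product of an inner and an outer domain.
The inner one consists of the configurations of $J$ in $D_{r_j}$ which meet all the earlier shells.
The outer one consists of the configurations of the remaining points outside $D_{r_{j+1}}$.
The decorations of the vertices in $J$ are basic.
By (b), an edge with exactly one endpoint in $J$ is pulled back from the outer domain.
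So the integral over the piece is a product.
One factor is the integral, over the inner domain, of the $e_J$ edges with both endpoints in $J$.
This is a form of degree
\[
 3e_J-4\abs{J}=3(b_1-b_0)-\abs{J},
\]
where $b_0,b_1$ are the Betti numbers of the subgraph on $J$.

Suppose that $J$ is not empty.
If $b_1\le1$ this degree is negative.
If $b_1=2$ then $\abs{J}\ge4$, since there are no multiple edges, and the degree is again negative.
So the piece contributes nothing, unless $\Lambda$ is a tetrahedron and $J$ consists of all four vertices.
Define $\tau$ as the fiber integral of $T$ over the union of the pieces of this last kind.

If $J$ is empty, then $j=0$ and all the points lie outside $D_8$.
There the bundle and the forms are pulled back from $P\to Z$.
Applying the same division to $P$, we obtain (1) and (2).
The coefficients of $\Pi_2\omega$ are integrals of graphs with one edge, so they vanish by (1).
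\end{proof}

\begin{lem}\label{4}
For every $z\in Z$, the integral of $\tau$ over $\{z\}\times S^2$ is $k(g)$.
\end{lem}

\begin{proof}
Over $\{z\}\times S^2$ the complement of the line at infinity in $E(G)$ is the bundle $F$ of \S\ref{trivalent}.
Forms of positive degree pulled back from $Z$ vanish there.
So $\omega$ is closed on $C_2(D_\rho)$, and by (c) it equals $\Phi^*\gamma^*\psi_0$ on those pairs in $D_\rho$ which are not contained in the interior of $D_4$.
Extend it from $C_2(D_\rho)$ to $C_2(F)$ by this formula.
The map $\Phi$ does not change the Gauss map on the faces at infinity, so we obtain a propagator on $F$.

By Lemma \ref{independent} we may compute $k(g)$ with this propagator.
Divide the integral as in the proof of Lemma \ref{3}.
The piece with $J$ empty gives a $2$-form pulled back from a point, which is zero.
The only other contribution is $\tau$.
\end{proof}

\begin{lem}\label{5}
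The form $s^*f(x)$ represents $4c_2(V)-c_1(V)^2$.
\end{lem}

\begin{proof}
The hyperplane class $h\in H^2(P)$ satisfies $h^3+c_1(V)h^2+c_2(V)h=0$ and $s^*h=0$.
Hence $[x]=\pm(h+c_1(V)/3)$ and $s^*[x]=\pm c_1(V)/3$.
Restricting $d\omega=\Delta_{12}$ to $\partial C_2(P)$ shows that $3x^2+c$ represents the vertical Euler class, whose pull-back by $s$ is $c_2(V)$.
Now use $f(x)=4(3x^2+c)-9x^2$.
\end{proof}

\begin{rem}
The group $H^6(BPU(3);\R)$ is spanned by $c'$, which changes sign under complex conjugation, while $\zeta$ does not.
So $\zeta$ vanishes on all bundles with structure group $PU(3)$.
Thus for $n\ne0$ the structure group of $E_n$ reduces to $PU(3)$ topologically, but not smoothly.\qed
\end{rem}

\begin{rem}\label{last}
For $Z=\CP$ and $V=TZ$, the bundle $P$ is trivial by the Euler sequence, and $4c_2-c_1^2=3$.
If some $g$ with $k(g)\ne0$ were the type of a disk loop on $T\CP$, then Theorem \ref{formula} would give a smoothly non-trivial $\CP$-bundle which is topologically trivial.
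Lemma \ref{rotation} does not apply, because $p_1(T\CP)\ne0$, and we do not know whether such a disk loop exists.\qed
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABK} P. Antonelli, D. Burghelea and P. Kahn, {\it The non-finite homotopy type of some diffeomorphism groups}, Topology {\bf 11} (1972).

\bibitem{AR} D. Auckly and D. Ruberman, {\it Families of diffeomorphisms, embeddings, and positive scalar curvature metrics via Seiberg--Witten theory}, preprint (2025).

\bibitem{AS} S. Axelrod and I. Singer, {\it Chern--Simons perturbation theory II}, J. Differential Geom. {\bf 39} (1994).

\bibitem{BK} D. Baraglia and H. Konno, {\it A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. {\bf 24} (2020).

\bibitem{BC} R. Bott and A. Cattaneo, {\it Integral invariants of 3-manifolds}, J. Differential Geom. {\bf 48} (1998).

\bibitem{BW} B. Botvinnik and T. Watanabe, {\it Brunnian links and Kontsevich graph complex I}, arXiv:2601.08200.

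\bibitem{CW} R. Campos and T. Willwacher, {\it A model for configuration spaces of points}, Algebr. Geom. Topol. {\bf 23} (2023).

\bibitem{CM} A. Cattaneo and P. Mn\"ev, {\it Remarks on Chern--Simons invariants}, Comm. Math. Phys. {\bf 293} (2010).

\bibitem{KPT} S. Kang, J. Park and M. Taniguchi, {\it Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem{KWZ} A. Khoroshkin, T. Willwacher and M. \v{Z}ivkovi\'c, {\it Differentials on graph complexes}, Adv. Math. {\bf 307} (2017).

\bibitem{Konno} H. Konno, {\it Diffeomorphism groups and gauge theory for families}, arXiv:2604.15087.

\bibitem{KL} H. Konno and J. Lin, {\it Homological instability for moduli spaces of smooth 4-manifolds}, Geom. Topol. {\bf 30} (2026).

\bibitem{Kontsevich} M. Kontsevich, {\it Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Progr. Math. {\bf 120}, Birkh\"auser, 1994.

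\bibitem{LX} J. Lin and Y. Xie, {\it Configuration space integrals and formal smooth structures}, arXiv:2310.14156.

\bibitem{Loday} J.-L. Loday, {\it Cyclic homology}, second edition, Grundlehren Math. Wiss. {\bf 301}, Springer, 1998.

\bibitem{MQ} V. Mathai and D. Quillen, {\it Superconnections, Thom classes, and equivariant differential forms}, Topology {\bf 25} (1986).

\bibitem{Prigge} N. Prigge, {\it Characteristic classes of framed fibre bundles}, arXiv:2505.04428.

\bibitem{Ruberman} D. Ruberman, {\it An obstruction to smooth isotopy in dimension 4}, Math. Res. Lett. {\bf 5} (1998).

\bibitem{Sakai} K. Sakai, {\it Non-trivalent graph cocycle and cohomology of the long knot space}, arXiv:0711.4419.

\bibitem{Wa1} T. Watanabe, {\it Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$}, arXiv:1812.02448.

\bibitem{Wa2} T. Watanabe, {\it Addendum to: Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$ (homological interpretation)}, arXiv:2109.01609.

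\end{thebibliography}

\end{document}
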